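\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ques}{Question}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\F{\mathcal{F}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\def\arccot{\operatorname{arccot}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[K\"ahler cone and dHYM equation on foliations]{K\"ahler cone and deformed Hermitian-Yang-Mills equation on transversely K\"ahler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C55; Secondary: 53C12, 53C25, 35A01.}
\keywords{Deformed Hermitian-Yang-Mills equation, K\"ahler cone, Riemannian foliation, Sasakian manifold}

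\begin{abstract}
We characterize the transverse K\"ahler cone and the solvability of the supercritical deformed Hermitian-Yang-Mills equation by intersection numbers on every compact taut transversely K\"ahler foliation. In particular, the Nakai-Moishezon and Collins-Jacob-Yau criteria hold on all compact Sasakian manifolds, including the irregular ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold and $\F$ be a transversely holomorphic foliation of complex codimension $n\geq2$ with a transverse K\"ahler form $\omega$. We assume that $\F$ is \emph{taut}: there is a form $\eta$ of degree $k=\dim\F$ which restricts to a volume form on each leaf and satisfies $d\eta(X_1,\dots,X_k,\cdot)=0$ for all $X_i$ tangent to $\F$. This is the setting of El Kacimi-Alaoui's transverse Calabi-Yau theorem \cite{EK}. The main example is the Reeb foliation of a Sasakian manifold, with $\eta$ the contact form.

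Given a closed basic real $(1,1)$ form $\a$ and $\theta\in(0,\pi)$, the supercritical deformed Hermitian-Yang-Mills (dHYM) equation asks for a smooth basic function $\vp$ with
\begin{equation}\label{dHYM}
Q_\omega(\a_\vp)=\sum_{i=1}^n\arccot\lambda_i=\theta,
\end{equation}
where $\lambda_i$ are the transverse eigenvalues of $\a_\vp=\a+\ddb\vp$ with respect to $\omega$, and $\arccot$ takes values in $(0,\pi)$.

By a \emph{subvariety} we mean a closed union of leaves $V\subset M$ which meets every local transversal in an analytic set. It is irreducible if $V_{\rm reg}$ is connected, and $\dim V$ is its transverse complex dimension. For a basic form $\Psi$ we abbreviate $\int_{V_{\rm reg}}\Psi\wedge\eta$ to $\int_V\Psi$. Set
\begin{equation}
\Psi_p(\a)=\Re(\a+\sqrt{-1}\omega)^p-\cot\theta\cdot\Im(\a+\sqrt{-1}\omega)^p .
\end{equation}
Then \eqref{dHYM} can only be solved if $\int_M\Psi_n(\a)=0$.

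For K\"ahler manifolds, that is, when the leaves are points, the numerical theory is well developed. Demailly-P\u{a}un \cite{DP} determined the K\"ahler cone. Collins-Jacob-Yau \cite{CJY} conjectured that \eqref{dHYM} is solvable exactly when $\int_V\Psi_p(\a)>0$ on all proper subvarieties. Following Chen \cite{Chen} and Song \cite{Song}, Chu-Lee-Takahashi \cite{CLT} proved this on projective manifolds and gave a criterion along test families in general. The test families cannot be discarded, by an example of Zhang \cite{Zhang}. In dimension three and hypercritical phase, Chu-Lee \cite{CL} replaced them by a Chern number inequality, as conjectured by Collins-Yau \cite{CY}. Recently Chen-Nie-Xu \cite{CNX} and Fu-Li-Zhang-Zhang \cite{FLZZ} extended such criteria to a large class of polynomial equations.

On foliations, there are existence theorems which assume a positive representative or a subsolution \cite{EK,FZ}. As far as we know, the following has remained open once the leaves are not closed, even for irregular Sasakian manifolds.

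\begin{ques}
Are the transverse K\"ahler cone and the solvability of \eqref{dHYM} determined by intersection numbers with subvarieties?
\end{ques}

Two steps of the classical argument break down. Mass concentration in \cite{DP,Chen} takes place on the diagonal of $X\times X$, but the saturation of the diagonal in $M\times M$ is in general neither closed nor contained in a proper subvariety. Also, potentials which are regularized chart by chart and then patched are no longer basic, and in general there is no compact group to average over. Nevertheless the answer is affirmative.

\begin{thm}\label{thm-DP}
A class $[\a]\in H^{1,1}_B(M,\R)$ contains a transverse K\"ahler form if and only if
$$\int_V(\a+t\omega)^p>0$$
for all $t\geq0$ and all irreducible subvarieties $V\subset M$, $p=\dim V$. The transverse K\"ahler cone is a connected component of the set of classes with $\int_V\a^p>0$ for all such $V$.
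\end{thm}

\begin{thm}\label{thm-dHYM}
Suppose $\theta\in(0,\pi)$ and $\int_M\Psi_n(\a)=0$. For any transverse K\"ahler form $\kappa$, the following are equivalent:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(A)] Equation \eqref{dHYM} has a smooth basic solution;
\item[(B)] For all $t\geq0$ and all $p$-dimensional irreducible subvarieties $V\subset M$, we have $\int_V\Psi_p(\a+t\kappa)\geq0$, with strict inequality if $V\neq M$.
\end{enumerate}
\end{thm}

In two cases the parameter $t$ can be removed.

\begin{thm}\label{thm-Sasaki}
Let $\F$ be the Reeb foliation of a compact Sasakian manifold and $\omega$ be any transverse K\"ahler form. Then $[\a]$ is transversely K\"ahler if and only if $\int_V\a^p>0$ for every irreducible subvariety $V\subset M$. If $\int_M\Psi_n(\a)=0$, then \eqref{dHYM} is solvable if and only if $\int_V\Psi_p(\a)>0$ for every irreducible subvariety $V\subsetneq M$.
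\end{thm}

\begin{thm}\label{thm-three}
Let $n=3$, $\theta\in(0,\frac\pi2)$ and $a_j=\int_M\a^j\wedge\omega^{3-j}$. Then \eqref{dHYM} is solvable if and only if:
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(i)] $a_0a_3<9a_1a_2$;
\item[(ii)] $\int_M(\a+\sqrt{-1}\omega)^3\in\R_{>0}\cdot e^{\sqrt{-1}\theta}$;
\item[(iii)] For every irreducible subvariety $V$ of dimension $p=1,2$, the number $\int_V(\a+\sqrt{-1}\omega)^p$ is non-zero with argument in $(0,\theta)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm-three} uses the idea of Chu-Lee \cite{CL}: stability forces K\"ahlerity, and a K\"ahler class can serve as its own test direction. This suits foliations, where there may be no hypersurface to cut with. It needs Theorems~\ref{thm-DP} and \ref{thm-dHYM} as inputs, and we prove the two together by viewing the second as a refined K\"ahlerity statement for $[\a-\cot\theta\cdot\omega]$. The diagonal is replaced by a convexity argument in the space of basic functions, and patching is replaced by a sup-convolution defined by the transverse metric alone. For foliations by points, the theorems are those of \cite{DP,CLT,CL}.

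\medskip

Section 2 collects the facts on foliations and polynomial cones that we need. In Section 3 we solve a twisted equation, and in Section 4 we use it to construct and regularize basic currents. Theorems~\ref{thm-DP} and \ref{thm-dHYM} are proved in Section 5, and Theorems~\ref{thm-Sasaki} and \ref{thm-three} in Section 6.

\section{Preliminaries and notations}

Functions and forms are smooth and basic unless stated otherwise. Eigenvalues, positivity and local computations refer to the transversal of a foliated chart. On an open set, basic means locally constant along the leaves.

\subsection{Foliations}
A subvariety has finitely many irreducible components, namely the closures of the components of its regular part. If $\Psi$ is basic of degree $2\dim V-1$, then $\Psi\wedge d\eta$ vanishes on $V_{\rm reg}$, so Lelong's Stokes theorem gives $\int_Vd\Psi=0$. Thus our integrals depend only on basic cohomology classes.

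In particular $[\omega^n]\neq0$, so $\F$ is homologically orientable. By \cite{EK}, basic cohomology is finite dimensional, the basic $\partial\bar\partial$-lemma holds, and $\Delta=\operatorname{tr}_\omega\ddb$ maps the basic functions onto those with $\int_Mf\omega^n=0$. Applying the local compactness theorem for plurisubharmonic functions along chains of charts, we also see that the functions with $\sup u=0$ and $\ddb u\geq-C\omega$ form a relatively compact subset of $L^1$. Their limits are basic quasi-plurisubharmonic functions.

Extend $\omega$ to a bundle-like metric on $M$. Geodesics orthogonal to the leaves stay orthogonal and project to geodesics of the transversals \cite{Molino}. Hence an operation defined on small transverse geodesic balls in terms of the metric can be written with the normal exponential map of $M$. It is therefore independent of the chart, and it preserves basic functions. Likewise, near a regular point of a subvariety $Y$, the squared distance $D_Y$ and the nearest point projection are induced by the corresponding objects on the transversal.

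\begin{lma}\label{lma-res}
For any subvariety $Y\subset M$ there is a composition $\pi:\tilde M\to M$ of blow-ups along smooth subvarieties with the following properties, where $E$ is the union of the preimages of the centers.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] The strict transform $\tilde Y$ is smooth, and $\pi(E)$ contains no irreducible component of $Y$.
\item[(b)] The foliation on $\tilde M$ is transversely K\"ahler, and taut with respect to $\pi^*\eta$.
\item[(c)] There is a function $\ell\leq0$ on $\tilde M\setminus E$ which tends to $-\infty$ at $E$ and such that $\ddb\ell$ extends smoothly to $\tilde M$.
\end{enumerate}
\end{lma}
\begin{proof}
We use canonical embedded resolution \cite{BM,Wlo}. Over a relatively compact open set, it makes the strict transform of a reduced analytic subspace smooth by finitely many blow-ups, whose centers are smooth and avoid the generic points of its components. The centers are preserved by local biholomorphisms of pairs. Apply it to the disjoint union of the transversals of a finite atlas. The centers are then holonomy invariant, so the blow-ups of the charts glue to a compact foliated manifold. This gives (a). Since $\pi$ is a local diffeomorphism on each leaf, $\pi^*\eta$ has the required properties.

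For the rest it suffices to treat one blow-up, with center $C=\{w=0\}$ in local transverse coordinates. Parallel transport $P_t$ is complex linear. So for a small normal vector $\zeta$ at $y\in C$,
$$w(\exp_y\zeta)=\int_0^1dw(P_t\zeta)\,dt=A(y,\zeta)\zeta,$$
where $A$ is an invertible complex linear map depending smoothly on $(y,\zeta)$. Thus $D_C=|A^{-1}w|^2$. Let $\ell\leq0$ be a function of $D_C$ which equals $\log D_C$ near $C$ and vanishes outside a small tube. Then $\ddb\ell$ extends smoothly to the blow-up and restricts to a Fubini-Study form on the exceptional fibers. Hence $\pi^*\omega+\delta\ddb\ell$ is transversely K\"ahler for small $\delta>0$. For several blow-ups, we add the pull-backs of these functions.
\end{proof}

\subsection{Polynomial cones}
Fix a polynomial with only real roots,
\begin{equation}\label{g}
g(t)=\sum_{j=0}^n\binom nj c_jt^{n-j},\qquad c_0=1,\quad c_1=0.
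\end{equation}
For $0\leq p\leq n$, $\mu\in\R^p$ and a $(1,1)$ form $B$, put
$$\Phi_p(\mu)=\sum_{j=0}^pc_j\sigma_{p-j}(\mu),\qquad \Phi_p(B,\omega)=\sum_{j=0}^p\binom pjc_jB^{p-j}\wedge\omega^j,$$
where $\sigma_j$ are the elementary symmetric polynomials. Note that $\partial_i\Phi_p$ is $\Phi_{p-1}$ of the remaining variables. With $\one=(1,\dots,1)$, the polynomial $\Phi_p(t\one)$ is a multiple of $g^{(n-p)}(t)$. Define
$$\Gamma_p=\{\mu\in\R^p:\Phi_{|I|}(\mu_I)>0\text{ for all }I\subset\{1,\dots,p\}\}.$$
As $c_1=0$, this set lies in the positive orthant. For $g=t^n$ it is the whole orthant.

\begin{lma}\label{lma-poly}
The set $\Gamma_p$ is a convex connected component of $\{\Phi_p\neq0\}$, it is preserved by adding non-negative vectors, and $F=\log\Phi_p$ is concave on it. Write $F_i,F_{ij}$ for the derivatives of $F$, and $G_{ij}=\partial_i\partial_j\Phi_p/\Phi_p$. On $\Gamma_p$, for $i\neq j$ and $X\in\mathbb C^p$,
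\begin{equation}\label{alg}
F_j-F_i=(\mu_i-\mu_j)G_{ij},\qquad \mu_iG_{ij}\geq F_j,\qquad -\sum_{l,m}F_{lm}X_l\bar X_m\geq\frac{F_1}{\mu_1}|X_1|^2.
\end{equation}
\end{lma}
\begin{proof}
A real polynomial $H$ is called stable if it has no zero with all variables in the open upper half-plane. Its homogenization is then hyperbolic in the positive directions \cite{Wagner}. By G{\aa}rding's theorem \cite{Garding}, the component $\Omega_H$ of $\{H\neq0\}$ containing $t\one$ for large $t$ is convex and preserved by adding non-negative vectors, and $\log|H|$ is concave on it. By Rolle's theorem and the Grace-Walsh-Szeg\H{o} theorem, $\Phi_p$ is stable.

Taylor's formula gives $\Gamma_p\subset\Omega_{\Phi_p}$. Conversely, if a multi-affine polynomial is positive on $\Omega_{\Phi_p}$, then its first derivatives are non-negative there. They are harmonic, hence positive or identically zero. By induction $\Omega_{\Phi_p}\subset\Gamma_p$.

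Write $\mu=(\mu_1,\mu')$ and
$$\Phi_p(\mu)=\mu_1\Phi_{p-1}(\mu')-P(\mu')=\Phi_{p-1}(\mu')\big(\mu_1-r(\mu')\big).$$
The connected set $\{\mu'\in\Gamma_{p-1},\ \mu_1>r\}$ lies in $\Gamma_p$, so $r\geq0$ on $\Gamma_{p-1}$. Applied to $\partial_j\Phi_p$, this gives the second relation in \eqref{alg}. The first follows from symmetry and multi-affinity.

Since $P$ is harmonic, either $r\equiv0$ or $r>0$ on $\Gamma_{p-1}$. If $r\equiv0$, the last relation follows from the concavity of $\log\Phi_{p-1}$. Otherwise, consider the stable polynomial
$$H(y,\mu')=-y\Phi_p(-1/y,\mu')=\Phi_{p-1}(\mu')+yP(\mu').$$
The connected set $\{\mu'\in\Gamma_{p-1},\ y>-1/r\}$ lies in $\Omega_H$, so $H>0$ on every segment joining two of its points. Hence it is convex, that is, $1/r$ is concave. For real $X=(X_1,X')$, the derivatives of $r$ along $X'$ therefore satisfy $\ddot r\geq\dot r^2/r$. As $F_1=(\mu_1-r)^{-1}$, we obtain
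$$-\sum F_{lm}X_lX_m\geq F_1\left(\frac{(X_1-\dot r)^2}{\mu_1-r}+\frac{\dot r^2}{r}\right)\geq\frac{F_1}{\mu_1}X_1^2.$$
For complex $X$, separate real and imaginary parts.
\end{proof}

On a $p$-dimensional Hermitian space, let $\Gamma(\omega)$ be the set of forms whose eigenvalues lie in $\Gamma_p$. By Lemma~\ref{lma-poly} and symmetry, it is an open convex set of positive forms, it is preserved by adding semipositive forms, and $F$ is concave on it. Fix $R$ with $R\one\in\Gamma_n$.

\begin{lma}\label{lma-cone}
Let $\chi$ be a positive $(1,1)$ form.
\begin{enumerate}\setlength{\itemsep}{1mm}
\item[(a)] $B\in\Gamma(\omega)$ if and only if, for every $q$, the form $\Phi_q(B,\omega)$ is positive on all complex $q$-planes. These forms are then strongly positive.
\item[(b)] $\Gamma(\omega')\subset\Gamma(\omega)$ if $\omega'\geq\omega$, and $\Gamma(\omega)+R\delta\omega\subset\Gamma((1+\delta)\omega)$ for $\delta>0$.
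\item[(c)] If $B\in\Gamma(\omega)$ and $s\geq0$ satisfies $sp\,\Phi_{p-1}(B,\omega)\wedge\chi\leq\Phi_p(B,\omega)$, then $B-s\chi\in\overline{\Gamma}(\omega)$.
\item[(d)] If $\gamma\geq0$ has kernel $T$ and $B|_T\in\Gamma(\omega|_T)$, then $B+\Lambda\gamma\in\Gamma(\omega)$ for all large $\Lambda$.
\end{enumerate}
\end{lma}
\begin{proof}
In an eigenbasis, the coefficients of $\Phi_q(B,\omega)$ are $q!\,\Phi_q(\mu_I)$, which gives (a). The first part of (b) is the min-max principle for the positive form $B$. The second holds since $(\mu+R\delta\one)/(1+\delta)$ is a convex combination of $\mu$ and $R\one$.

Part (c) is taken from \cite{FLZZ}. While $B-s\chi$ stays in $\Gamma(\omega)$, the function $s\mapsto\Phi_p(B-s\chi,\omega)/\omega^p$ is convex by (a). It vanishes at the first exit time, so this cannot precede the zero of its tangent line at $s=0$.

In (d), as $\Lambda\to\infty$, some eigenvalues converge to those of $B|_T$ and the others tend to $+\infty$. Dividing $\Phi_{|I|}(\mu_I)$ by the product of the unbounded $\mu_i$, $i\in I$, gives a positive limit.
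\end{proof}

\section{The twisted equation}

In this section and the next, $(N,\omega)$ is a compact connected manifold with a taut transversely K\"ahler foliation of codimension $p$, where $1\leq p\leq n$, and $\b$ is a closed real $(1,1)$ form. We will solve
\begin{equation}\label{twist}
\Phi_p(\b_\vp,\omega)=f\omega^p,\qquad \b_\vp\in\Gamma(\omega),
\end{equation}
for $f>0$. On K\"ahler manifolds such equations were solved in \cite{Chen,Lin}. We give the estimates in full, to show that they only use the maximum principle and local theory.

\begin{lma}\label{lma-est}
Suppose $\b\in\Gamma(\omega)$ and $\vp$ solves \eqref{twist} with $\sup\vp=0$. Then $|\vp|\leq C$ and $0<\b_\vp\leq C\omega$, where $C$ depends only on the background data and $\|\log f\|_{C^2}$.
\end{lma}
\begin{proof}
Let $\mu_1\geq\dots\geq\mu_p$ be the eigenvalues of $B=\b_\vp$. Since $\Phi_p(\mu)\geq\Phi_p(\mu_p\one)$ when $\mu_p\geq R$, we have $\mu_p\leq C$. At a maximum point of $\log\mu_1-K\vp$, take normal coordinates for $\omega$ in which $B$ is diagonal. We may assume $\mu_1\geq1$. The function $\log(B_{1\bar1}/\omega_{1\bar1})-K\vp$ also has a local maximum there, so
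\begin{equation}\label{max}
0\geq\sum_iF_i\left(\frac{B_{1\bar1,i\bar i}}{\mu_1}-\frac{|B_{1\bar1,i}|^2}{\mu_1^2}-C\right)+K\sum_iF_i(\b_{i\bar i}-\mu_i).
\end{equation}
As $B$ is closed, $B_{1\bar1,i\bar i}=B_{i\bar i,1\bar1}$ and $B_{1\bar1,i}=B_{i\bar1,1}$. Differentiating $F=\log f$ twice and using \eqref{alg},
\begin{align*}
\sum_iF_iB_{i\bar i,1\bar1}&\geq-\sum_{i,j}F_{ij}B_{i\bar i,1}\overline{B_{j\bar j,1}}+\sum_{i\neq j}G_{ij}|B_{i\bar j,1}|^2-C\sum_iF_i\mu_i-C\\
&\geq\frac1{\mu_1}\sum_iF_i|B_{1\bar1,i}|^2-C\mu_1\sum_iF_i-C.
\end{align*}
Hence \eqref{max} becomes
\begin{equation}\label{max2}
K\sum_iF_i(\b_{i\bar i}-\mu_i)\leq C_1\Big(1+\sum_iF_i\Big),
\end{equation}
with $C_1$ independent of $K$.

Choose $\delta\in(0,1)$ with $\b-\delta\omega\in\Gamma(\omega)$. By the Schur-Horn theorem, $b=(\b_{i\bar i}-\delta)_i$ lies in a fixed compact subset of $\Gamma_p$. So there is a uniform $L$ with $F(b_1+L,b_2,\dots,b_p)\geq\log f+1$, and concavity gives
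$$\sum_iF_i(\b_{i\bar i}-\mu_i)\geq\delta\sum_iF_i+1-LF_1.$$
The first two relations in \eqref{alg} imply $\mu_1F_1\leq\mu_pF_p\leq CF_p$. If $\mu_1$ is large, the right side above is thus at least $\frac\delta2(1+\sum F_i)$. This contradicts \eqref{max2} for $K=4C_1/\delta$. Therefore $\mu_1\leq C$ at the maximum point, and
\begin{equation}\label{C2}
\mu_1\leq Ce^{K(\vp-\inf\vp)}\quad\text{on }N.
\end{equation}

We deduce the $C^0$ bound in the manner of \cite{TW}. The function $v=e^{-K(\vp-\inf\vp)}$ has maximum $1$, and $\Delta v\geq-C$ by \eqref{C2}. The local maximum principle \cite[Theorem 9.20]{GT} on a small transverse ball around a maximum point shows that $\vp\leq\inf\vp+C$ on a set of measure at least $C^{-1}$. Since $\vp$ is bounded in $L^1$, we get $\inf\vp\geq-C$.
\end{proof}

\begin{prop}\label{prop-PDE}
If $[\b]$ has a representative in $\Gamma(\omega)$, then \eqref{twist} is solvable for every $f>0$ with $\int_Nf\omega^p=\int_N\Phi_p(\b,\omega)$.
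\end{prop}
\begin{proof}
We may assume $\b\in\Gamma(\omega)$. Join $\Phi_p(\b,\omega)/\omega^p$ to $f$ by a segment. Along this path, Lemma~\ref{lma-est} keeps the eigenvalues in a compact subset of $\Gamma_p$, so the equation is concave and uniformly elliptic on the transversals. The local Evans-Krylov estimate \cite{TWWY} and Schauder theory give closedness.

For openness, work in the completions of the basic functions of mean zero in $C^{2,\gamma}$ and $C^\gamma$. The linearization is
$$\mathcal L\psi=p\,\ddb\psi\wedge\Phi_{p-1}(\b_\vp,\omega)/\omega^p.$$
The operators $(1-s)\Delta+s\mathcal L$, $s\in[0,1]$, map the first space into the second. They are injective by the strong maximum principle, so local Schauder estimates and compactness bound them uniformly from below. As $\Delta$ has dense range, it is invertible, and then so is $\mathcal L$ by the method of continuity. The implicit function theorem and local elliptic regularity finish the proof.
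\end{proof}

\section{Mass concentration and regularization}

Our first aim is to gain a definite amount of positivity, controlled by intersection numbers. The use of a volume form adapted to a test object, followed by the Cauchy-Schwarz inequality, goes back to Chiose \cite{Chiose} and Popovici \cite{Popovici}. See \cite{FLZZ} for a duality argument for polynomial cones. Here the test objects are simply basic functions.

\begin{lma}\label{lma-mass}
Suppose $[\b]$ has a representative in $\Gamma(\omega)$, and let $\chi$ be transversely K\"ahler. Put
$$a=\int_N\Phi_p(\b,\omega),\qquad b=p\int_N\Phi_{p-1}(\b,\omega)\wedge\chi,\qquad\e=\frac a{2b}.$$
Then there are functions $u_j$ and $s_j\geq0$ such that $\b_{u_j}-s_j\chi\in\overline\Gamma(\omega)$ and $(\e-s_j)^+\to0$ in $L^2$.
\end{lma}
\begin{proof}
Functions are integrated against $\omega^p\wedge\eta$. Let $\mathcal S$ be the convex set of functions $0\leq s\leq2\e$ for which $\b_u-s\chi\in\overline\Gamma(\omega)$ for some $u$.

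Let $m>0$ with $\int m=1$. By Proposition~\ref{prop-PDE} we can solve $\Phi_p(\b_u,\omega)=am\,\omega^p$. The function $G=p\,\Phi_{p-1}(\b_u,\omega)\wedge\chi/\omega^p$ is positive with integral $b$. By Lemma~\ref{lma-cone}(c), $s'=am/(G+bm)$ belongs to $\mathcal S$, and
\begin{equation}\label{CS}
\int s'm=a\int\frac{m^2}{G+bm}\geq\frac{a}{2b}=\e .
\end{equation}

Let $I$ be the infimum of $\int((\e-s)^+)^2$ over $\mathcal S$. Fix $s\in\mathcal S$ and put $e=(\e-s)^+$. This is a uniform limit of positive smooth functions of $s$. So by \eqref{CS}, for each $\delta>0$ there is $s'\in\mathcal S$ with
$$\int e(s'-s)\geq\int e(\e-s)-\delta=\int e^2-\delta.$$
Test with $s+\tau(s'-s)$, where $0<\tau<\frac12$, use $((x+y)^+)^2\leq(x^++y)^2$, and let $\delta\to0$. This gives
$$I\leq(1-2\tau)\int e^2+C\tau^2,$$
with $C$ independent of $s$ and $\tau$. Taking the infimum over $s$ yields $2I\leq C\tau$. Hence $I=0$.
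\end{proof}

Next we regularize away from a subvariety. The two steps are modeled on the attenuation of singularities of Kiselman and Demailly \cite{Demailly} and on the Riemannian convolution of Greene-Wu \cite{GW}.

\begin{lma}\label{lma-reg}
Let $\e>0$. Suppose that $\ddb u_j\geq-C\omega$ and
$$\b_{u_j}+(e_j-4\e)\omega\in\overline\Gamma(\omega),$$
where the $e_j\geq0$ are continuous and tend to $0$ in $L^1$. Then there are a subvariety $S\subsetneq N$ and a constant $C_0$ with the following property. For every neighborhood $W$ of $S$ and every $L$, there is a smooth basic function $v$ on $N$ such that
$$v>L\ \text{ on }N\setminus W,\qquad \b_v-\e\omega\in\Gamma(\omega)\ \text{ on }\{v>C_0\}.$$
\end{lma}
\begin{proof}
After normalizing and passing to a subsequence, $u_j$ converges in $L^1$ to a basic quasi-plurisubharmonic function $u\leq0$. At each $x\in N$ choose transverse holomorphic normal coordinates $z$, of uniform size and with uniform bounds. Let $\b_x,\omega_x$ be the constant forms given by the values at $z=0$, and let $D$ be the squared transverse distance. As $D(z,z+h)$ is smooth and vanishes to second order at $h=0$, after shrinking the charts we have
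\begin{equation}\label{D}
\tfrac12|h|^2\leq D(z,z+h)\leq2|h|^2,\qquad|\nabla_z^2D(z,z+h)|\leq C|h|^2.
\end{equation}
Moreover $D(z,z')-|z-z'|^2$ vanishes to fourth order at $(0,0)$.

By Lemma~\ref{lma-cone}(b), there is a small $r_0$, independent of $x$ and $j$, such that $\b_x+\ddb u_j+(2e_j-3\e)\omega_x\in\overline\Gamma(\omega_x)$ on $\{|z|<10r_0\}$. In the limit,
\begin{equation}\label{weak}
\b_x+\ddb u-3\e\omega_x\in\overline\Gamma(\omega_x)
\end{equation}
in the sense of distributions. The set $\overline\Gamma(\omega_x)$ is an intersection of half-spaces $\{\operatorname{tr}(HB)\geq a_H\}$ with $H$ positive definite. Thus a condition such as \eqref{weak} is a family of constant coefficient subharmonicity conditions, and it passes to mollifications and to continuous suprema.

\smallskip

\emph{Step 1.} For $c,r>0$ put $C_1=-c\log r_0^2$ and
$$v_r(x)=\max\Big\{C_1,\ \sup_{D(x,y)\leq r_0^2}\big[u(y)-c\log(D(x,y)+r^2)\big]\Big\}.$$
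This function is basic. When $D(x,y)\geq r_0^2$ the bracket is at most $C_1$, so the range of $y$ may be enlarged. Taking a locally fixed range shows that $v_r$ is Lipschitz. For the same reason, on $\{|z|<r_0\}$,
$$v_r=\max\Big\{C_1,\sup_{|h|\leq2r_0}w_h\Big\},\qquad w_h(z)=u(z+h)-c\log(D(z,z+h)+r^2).$$
By \eqref{D}, $\ddb_z\log(D(z,z+h)+r^2)\leq C\omega_x$ uniformly in $h$ and $r$. Fix $c$ with $cC\leq\e$. Then \eqref{weak} gives
\begin{equation}\label{weak2}
\b_x+\ddb v_r-2\e\omega_x\in\overline\Gamma(\omega_x)\quad\text{on }\{v_r>C_1\}\cap\{|z|<r_0\}.
\end{equation}

Let $S$ be the set of $x$ where the Lelong number $\liminf_{y\to x}u(y)/\log D(x,y)$ is at least $c$. It is a proper subvariety by Siu's theorem \cite{Siu}. If $x\notin S$, then $u(y)-c\log D(x,y)$ is unbounded above as $y\to x$, so $v_r(x)$ increases to $+\infty$ as $r\downarrow0$. By Dini's argument this is uniform on compact subsets of $N\setminus S$. Fix $r$ so that $v_r>L+1$ outside $W$.

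\smallskip

\emph{Step 2.} Let $\varrho\geq0$ be a non-zero smooth function supported in $(0,1)$, and define the smooth basic function
$$v(x)=\frac{\int\varrho(D(x,y)/\delta^2)\,v_r(y)\,\omega^p(y)}{\int\varrho(D(x,y)/\delta^2)\,\omega^p(y)},$$
where the integrals are over a transversal. In the chart at $x$, rescale both variables by $\delta$. The normalized kernel then differs from the Euclidean one by $O(\delta^2)$ in $C^2$. Let $v^\flat$ be the Euclidean mollification of $v_r$. Applying both kernels to $v_r-v_r(x)$ and scaling back, we find
$$|\ddb v-\ddb v^\flat|(x)\leq C\operatorname{osc}_{\{|z|\leq2\delta\}}v_r,$$
which tends to $0$ uniformly in $x$ as $\delta\to0$. For small $\delta$ we also have $|v-v_r|<\frac12$, and $v_r>C_1$ on $\{|z|\leq2\delta\}$ whenever $v(x)>C_1+1$. The conclusion follows from \eqref{weak2}, with $C_0=C_1+1$.
\end{proof}

\section{Proof of Theorems~\ref{thm-DP} and \ref{thm-dHYM}}

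Both results will be deduced from the next statement. For foliations by points, compare \cite{FLZZ}. The induction on subvarieties follows the scheme of \cite{DP,Chen}.

\begin{thm}\label{thm-gen}
Let $g$ be as in \eqref{g} and $\kappa$ be transversely K\"ahler. A class $[\b]$ on $M$ has a representative in $\Gamma(\omega)$ if and only if
\begin{equation}\label{num}
\int_V\Phi_p(\b+t\kappa,\omega)>0
\end{equation}
for all $t\geq0$ and all $p$-dimensional irreducible subvarieties $V\subset M$.
\end{thm}
\begin{proof}
Necessity follows from Lemma~\ref{lma-cone}(a). For sufficiency, the set of $t\geq0$ for which $[\b+t\kappa]$ has a representative in $\Gamma(\omega)$ is an open half-line in $[0,\infty)$. We must show that it contains its infimum. After translating $\b$, we may assume that it contains every $t>0$. It is then enough to prove the following claim and take $Y=M$.

\begin{claim}
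For each subvariety $Y\subset M$ there is a function $\psi$, defined near $Y$, with $\b_\psi\in\Gamma(\omega)$.
\end{claim}

We use induction on $\dim Y$, starting from the empty set. Take $\pi$, $E$, $\ell$ from Lemma~\ref{lma-res}, and a transverse K\"ahler form $\chi$ on $\tilde M$.

\smallskip

\emph{Step 1: positivity on the resolution.} Let $N$ be a component of $\tilde Y$ of dimension $p\geq1$. For $t>0$ choose $B_t\in[\b+t\kappa]$ in $\Gamma(\omega)$. By Lemma~\ref{lma-cone}(a), for $q\leq p$,
$$\Phi_q(\pi^*B_t+t\chi,\pi^*\omega)=\sum_j\binom qjt^j\chi^j\wedge\pi^*\Phi_{q-j}(B_t,\omega)\geq t^q\chi^q.$$
By compactness and the same lemma, there is $\tau\in(0,t)$ such that $\pi^*B_t+t\chi\in\Gamma(\omega_\tau)$ on $N$, where $\omega_\tau=\pi^*\omega+\tau\chi$.

Apply Lemma~\ref{lma-mass} to this form, with background $\omega_\tau$. As $t\to0$, the number $a$ tends to $\int_{\pi(N)}\Phi_p(\b,\omega)>0$, while $b$ stays bounded. So $a/2b\geq2\e_0$ for all small $t$, with $\e_0>0$ independent of $t$. Fix such a $t$ with $t(\pi^*\kappa+\chi)\leq\e_0\chi$. We obtain functions $u_j$ with uniformly bounded below complex Hessians and
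$$\pi^*\b+\ddb u_j+(e_j-\e_0)\chi\in\overline\Gamma(\omega_\tau),\qquad 0\leq e_j\to0\ \text{ in }L^2.$$
As $\chi$ and $\omega_\tau$ are comparable, Lemma~\ref{lma-reg} applies on $(N,\omega_\tau)$ for some $\e>0$.

Let $S\subset\tilde Y$ be the union of the resulting subvarieties over all $N$, and let $C_0$ be the largest of the constants. On components of dimension zero, the function $v$ of Lemma~\ref{lma-reg} is taken to be a large constant. Fix $\delta>0$ with $\delta\ddb\ell\geq-\e\omega_\tau$ on each $N$.

\smallskip

\emph{Step 2: comparison with a smaller subvariety.} By Remmert's theorem, $Z_0=\pi(E\cap\tilde Y)$ and $Z=Z_0\cup\pi(S)$ are subvarieties, and they have smaller dimension than $Y$. By induction there is $\psi_0$ on a neighborhood $U$ of $Z$ with $\b_{\psi_0}\in\Gamma(\omega)$. Take open sets $Z\subset U_1\Subset U_2\Subset U$, and add a constant so that $\psi_0>C_0+3$ on $U_2$.

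Identify $\tilde Y\setminus E$ with the smooth set $Y\setminus Z_0$, and put $\hat v=v+\delta\ell$. It tends to $-\infty$ at $Z_0$. By Lemma~\ref{lma-reg}, we can choose $v$ so that
$$\hat v>C_0+2\ \text{ on }Y\setminus U_1,\qquad\hat v>\psi_0+1\ \text{ on }Y\cap(U_2\setminus U_1).$$
On $\{\hat v>C_0\}$ we have $\b|_Y+\ddb\hat v\in\Gamma(\omega_\tau)\subset\Gamma(\omega|_Y)$, by Lemma~\ref{lma-cone}(b).

\smallskip

\emph{Step 3: extension and gluing.} Near $Y\setminus Z_0$ set $\tilde v=\hat v\circ\mathrm{pr}+\Lambda D_Y$, where $\mathrm{pr}$ is the nearest point projection. At points of $Y\setminus Z_0$, the form $\ddb D_Y$ is semipositive with kernel $TY$. By Lemma~\ref{lma-cone}(d), for large $\Lambda$ we have $\b_{\tilde v}\in\Gamma(\omega)$ along the compact set $\{\hat v\geq C_0+1\}\subset Y\setminus Z_0$.

Let $\widetilde\max$ be a regularized maximum which equals the maximum when its arguments differ by at least $1$. Define the germ of $\psi$ at $y\in Y$ by
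$$\psi=\begin{cases}\tilde v&\text{if }y\notin\overline U_1,\\ \widetilde\max(\tilde v,\psi_0)&\text{if }y\in U_2\text{ and }\hat v(y)>C_0+1,\\ \psi_0&\text{if }-\infty\leq\hat v(y)<C_0+2.\end{cases}$$
These three open subsets cover $Y$, and the germs agree on their overlaps. So they define a smooth basic function near the compact set $Y$. By the convexity of $\Gamma(\omega)$, we have $\b_\psi\in\Gamma(\omega)$ along $Y$, and hence near $Y$. This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-DP}]
The first assertion is Theorem~\ref{thm-gen} for $g=t^n$. The transverse K\"ahler cone is open and convex. If $[\a]$ lies in its closure, then $[\a+t\omega]$ is transversely K\"ahler for all $t>0$. If in addition $\int_V\a^p>0$ for all $V$, then so is $[\a]$, by the first assertion. Hence the cone is open and closed in the stated set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dHYM}]
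Put $\b=\a-\cot\theta\cdot\omega$ and
$$g_0(t)=\Re(t+\cot\theta+\sqrt{-1})^n-\cot\theta\cdot\Im(t+\cot\theta+\sqrt{-1})^n.$$
This polynomial has the form \eqref{g}, with the $n$ distinct real roots $\cot\frac{\theta+j\pi}{n}-\cot\theta$, $0\leq j<n$. Hence $g=g_0+\e$ is also of the form \eqref{g} for small $\e>0$. This perturbation of the constant term is the one used in \cite{FLZZ}. For this $g$,
$$\Phi_p(\b,\omega)=\Psi_p(\a)\quad(p<n),\qquad\Phi_n(\b,\omega)=\Psi_n(\a)+\e\omega^n.$$
On the coordinate plane of an eigenbasis of $\a_\vp$ indexed by $I$, the form $\Psi_{|I|}(\a_\vp)$ has the sign of $\sin(\theta-Q_I)$, where $Q_I=\sum_{i\in I}\arccot\lambda_i$.

If (A) holds, then $\b_\vp\in\Gamma(\omega)$ for every small $\e$. Letting $\e\to0$ in \eqref{num} gives (B).

If (B) holds, then so does \eqref{num}. By Theorem~\ref{thm-gen} and Proposition~\ref{prop-PDE} with $f=\e$, there is $\vp$ with $\b_\vp\in\Gamma(\omega)$ and $\Psi_n(\a_\vp)=0$. Thus $\sin(\theta-Q_I)>0$ for all proper subsets $I$. Adding one index increases $Q_I$ by less than $\pi$, so induction gives $Q_I<\theta$ for these $I$. Finally $0<Q_\omega(\a_\vp)<\theta+\pi$ and $\sin(\theta-Q_\omega(\a_\vp))=0$, which forces $Q_\omega(\a_\vp)=\theta$.
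\end{proof}

\section{Criteria without test family}

We now remove the parameter $t$. On Sasakian manifolds, homogeneous holomorphic functions on the cone take the place of hyperplane sections.

\begin{proof}[Proof of Theorem~\ref{thm-Sasaki}]
Only sufficiency needs proof. The K\"ahler cone $M\times\R_{>0}$, with radial function $r$, embeds in some $\mathbb C^m\setminus\{0\}$ by holomorphic functions which are homogeneous in $r$ of positive degrees \cite[Theorem 3.1]{vC}. Given an irreducible subvariety $V$ of dimension $p\geq1$, one of these functions $f$, of degree $\lambda$, does not vanish identically on $V$.

The function $u=\log(|f|^2/r^{2\lambda})$ is basic, and $\kappa=d\eta=\ddb\log r^2$ is transversely K\"ahler. By the Poincar\'e-Lelong formula on the transversals,
$$\ddb(u[V])=2\pi\sum_jm_j[V_j]-\lambda\kappa\wedge[V],$$
where $m_j>0$ and the $V_j$ are irreducible subvarieties of dimension $p-1$. Pair this with $\Psi\wedge\eta$, where $\Psi$ is closed and basic of degree $2p-2$. The left side contributes zero, because $\Psi\wedge d\eta$ is basic. Hence
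$$\lambda\int_V\kappa\wedge\Psi=2\pi\sum_jm_j\int_{V_j}\Psi,$$
and the choice $\Psi=\kappa^{p-1}$ shows that the sum is non-empty. By iteration, the terms with $j\geq1$ in
$$\int_V\Psi_p(\a+t\kappa)=\sum_{j=0}^p\binom pjt^j\int_V\kappa^j\wedge\Psi_{p-j}(\a)$$
have positive coefficients. So (B) of Theorem~\ref{thm-dHYM} holds. The same argument applies to $(\a+t\kappa)^p$, and Theorem~\ref{thm-DP} with $\kappa$ in place of $\omega$ gives the first assertion.
\end{proof}

For instance, a Sasakian structure is positive if and only if $\int_Vc_1^B(\F)^p>0$ for every irreducible subvariety $V$. In dimension three we follow the argument of \cite{CL}, for which both inputs are now available.

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Suppose first that $[\a]$ is transversely K\"ahler. Proposition~\ref{prop-PDE} for $g=t^3$ gives a K\"ahler representative with $\a_\vp^3=(a_3/a_0)\omega^3$. By the AM-GM inequality, $a_j\geq a_3^{j/3}a_0^{1-j/3}$, and so
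\begin{equation}\label{KT}
a_0a_3\leq a_1a_2.
\end{equation}
A solution of \eqref{dHYM} has $\lambda_i>\cot\theta>0$, so (i) follows from \eqref{KT}. Condition (ii) holds pointwise. Condition (iii) follows from Theorem~\ref{thm-dHYM}, since the imaginary parts are positive.

Conversely, assume (i)--(iii). By (iii), $\int_V\a>0$ if $p=1$, while $\int_V\a\wedge\omega>0$ and $\int_V\a^2>\int_V\omega^2$ if $p=2$. By (ii), $a_3>3a_1$ and $3a_2>a_0$. Together with (i), this gives $3a_0a_1<9a_1a_2$, that is, $a_1(3a_2-a_0)>0$. So all $a_j$ are positive, and $[\a]$ is transversely K\"ahler by Theorem~\ref{thm-DP}.

We apply Theorem~\ref{thm-dHYM} with $\kappa\in[\a]$, so that the test family is $s[\a]$, $s\geq1$. For $p=1,2$, the function $s^{-p}\int_V\Psi_p(s\a)$ is increasing, and it is positive at $s=1$ by (iii). On $M$,
$$\int_M\Psi_3(s\a)=(3a_2s^2-a_0)(q(s)-\cot\theta),\qquad q(s)=\frac{a_3s^3-3a_1s}{3a_2s^2-a_0}.$$
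Here $q(1)=\cot\theta$ by (ii), and \eqref{KT} gives
$$q'(s)=\frac{3\left(a_2a_3s^4+(3a_1a_2-a_0a_3)s^2+a_0a_1\right)}{(3a_2s^2-a_0)^2}>0.$$
Thus (B) holds and \eqref{dHYM} is solvable.
\end{proof}

\begin{rem}
Condition (i) cannot be dropped, and Theorem~\ref{thm-Sasaki} fails for general foliations. As in \cite{Zhang}, tori show this. Foliate $\R^7/\mathbb Z^7$ by dense parallel lines, with a constant transverse K\"ahler structure. Basic functions are constant and there are no non-empty proper subvarieties. For $\a=-\omega$ and $\theta=\frac\pi4$, conditions (ii) and (iii) hold, but $Q_\omega(\a)=\frac{9\pi}4$.
\end{rem}

\end{document}
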